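# Horn and Unitary-Orbit Inequalities from One Separating Hyperplane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou [Zhou, 2026] recently lifted three families of matrix inequalities to the complete Horn system: convex functions, two-variable positive powers, and geodesic means. The corresponding unitary-orbit inequalities were then obtained from Fulton's form of the solution of Horn's problem. We give a simpler proof that runs in the opposite direction. For the positive-power theorem, one application of the Hahn–Banach theorem turns a one-variable trace inequality into bounds on quadratic forms. The scalar arithmetic–geometric mean inequality and the min–max principle then produce the unitaries, in all parameter regions and for all strictly positive maps. The Horn inequalities follow by the elementary direction of Fulton's criterion. The trace inequality is proved here as well. We also prove the convex-function theorem directly and shorten the proof for geodesic means.

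## I. Introduction

Data processing for quantum divergences rests on the concavity or convexity of trace functions. For the $\alpha$-$z$ Rényi divergences [3], the relevant functions are traces of matrices of the form

$$
T(X,Y)=\big(\Phi(X^p)^{1/2}\,\Psi(Y^q)\,\Phi(X^p)^{1/2}\big)^s, \tag{1}
$$

where $\Phi$ and $\Psi$ are positive linear maps. Their study began with Lieb [18] and Epstein [11] and was continued by Carlen and Lieb [10], Hiai [14, 15], Carlen, Frank and Lieb [9], and Zhang [20].

Some trace inequalities remain true in the Löwner order once each term is conjugated by a unitary. Examples are Thompson's triangle inequality [19] and the Jensen-type inequalities of [4, 5, 8]. Building on Klyachko's work [17], Fulton [12] showed that such unitaries exist exactly when the eigenvalues satisfy all Horn inequalities. Necessity is elementary, while sufficiency is deep.

Zhou [21] proved complete Horn inequalities for convex functions, for the matrices (1), and for geodesic means [21, Theorems 17, 18 and 23]. The method is a short Schubert-geometric reduction to inequalities on compressions of every rank. Most of the work lies in the theorem on (1). Its proof treats five parameter cases with five analytic lemmas, which rely on the theorems of Hiai and Zhang. Fulton's theorem then supplies the unitaries. We know of no other proof.

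The purpose of this article is to construct the unitaries directly. Let $X_0=\sum_t\alpha_tX_t$ be a convex combination and take, for example, $0<p\le1$. A separating hyperplane gives Hermitian matrices $L_t$ such that

$$
\sum_t\alpha_tL_t=\Phi(X_0^p)^{1/p},\qquad \big(v^*\Phi(X_t^p)v\big)^{1/p}\le v^*L_tv\quad\text{for all unit vectors }v.
$$

These bounds hold vector by vector, so the bounds for $X$ and for $Y$ can be combined by scalar inequalities. This proves the positive-power theorem in full (Theorem 7). The tools taken without proof are the min–max principle, finite-dimensional separation, and Nevanlinna's representation of Pick functions. Neither Fulton's theorem nor the trace theorems above are assumed.

Section II recalls the elementary direction of Horn's criterion and proves the trace inequality. Section III contains the separation argument. Section IV treats convex functions and positive powers, and Section V treats geodesic means.

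## II. Preliminaries

We write $\mathbb P_d$ for the positive definite $d\times d$ matrices and $\mathbb I$ for the identity. For a unit vector $v$, put $\langle A\rangle_v=v^*Av$. A linear map is *strictly positive* if it maps positive definite matrices to positive definite matrices. For $P,Q>0$ we abbreviate $\operatorname{tr}(P^{1/2}QP^{1/2})^s$ to $\operatorname{tr}(PQ)^s$.

Throughout, $(\alpha_1,\dots,\alpha_n)$ is a probability vector, and zero weights are discarded. Sums over $t$ run from $1$ to $n$, and

$$X_0=\sum_t\alpha_tX_t,\qquad Y_0=\sum_t\alpha_tY_t.$$

For Hermitian matrices, $A\preceq B$ means that $\lambda_j^\downarrow(A)\le\lambda_j^\downarrow(B)$ for all $j$. Equivalently, $A\le UBU^*$ for some unitary $U$. We use the min–max principle in the form

$$
\lambda_j^\downarrow(P^{-1}Q)=\max_{\dim F=j}\ \min_{v\in F,\ \|v\|=1}\frac{\langle Q\rangle_v}{\langle P\rangle_v}\qquad(P>0,\ Q=Q^*). \tag{2}
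$$

### A. Horn inequalities

For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,d\}$ and a complete flag $E_\bullet$ in $\mathbb C^d$, let $\Omega_I(E_\bullet)$ be the set of $r$-dimensional subspaces $F$ with $\dim(F\cap E_{i_j})\ge j$ for all $j$. Put $I^\vee=\{d+1-i:i\in I\}$. As in [21], a tuple $(I_1,\dots,I_n;K)$ of $r$-subsets is a *Horn tuple* if

$$\Omega_{I_1^\vee}(E^1_\bullet)\cap\dots\cap\Omega_{I_n^\vee}(E^n_\bullet)\cap\Omega_K(E^0_\bullet)\ne\varnothing$$

for all choices of flags. Write $i_{t,j}$ and $k_j$ for the $j$-th elements of $I_t$ and $K$. The following observation goes back to Hersch and Zwahlen [13].

**Lemma 1.** *Given a Horn tuple and Hermitian $C,A_1,\dots,A_n$, there is an isometry $V:\mathbb C^r\to\mathbb C^d$ such that, for all $j$ and $t$,*

$$\lambda_j^\uparrow(V^*CV)\le\lambda_{k_j}^\uparrow(C),\qquad\lambda_j^\uparrow(V^*A_tV)\ge\lambda^\uparrow_{i_{t,j}}(A_t).$$

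*Proof.* Take an increasing eigenflag of $C$ and decreasing eigenflags of the $A_t$, and let the range of $V$ belong to the intersection above. This range contains a $j$-dimensional subspace on which $\langle C\rangle_v\le\lambda^\uparrow_{k_j}(C)$. It also contains an $(r+1-j)$-dimensional subspace on which $\langle A_t\rangle_v\ge\lambda^\uparrow_{i_{t,j}}(A_t)$. Apply the min–max principle. ∎

Suppose that $C\ge\sum_t\alpha_tU_tA_tU_t^*$ with $U_t$ unitary. Apply Lemma 1 to $C$ and the $U_tA_tU_t^*$, compress by $V$, and take traces. For every Horn tuple this gives

$$
\sum_{k\in K}\lambda_k^\uparrow(C)\ge\sum_t\alpha_t\sum_{i\in I_t}\lambda_i^\uparrow(A_t). \tag{3}
$$

By a change of signs, $C\le\sum_t\alpha_tU_tA_tU_t^*$ implies

$$
\sum_{k\in K}\lambda_k^\downarrow(C)\le\sum_t\alpha_t\sum_{i\in I_t}\lambda_i^\downarrow(A_t). \tag{4}
$$

### B. Analytic input for the power family

The only analytic input to the later sections is Lemma 3. It is known, and we prove it so that the whole argument is visible. For a strictly positive map $\Phi$, put

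$$
\Phi_p(X)=\begin{cases}\Phi(X^p),&p\ge0,\\ \Phi(X^p)^{-1},&p<0.\end{cases}
$$

This map is homogeneous of degree $|p|$. The next proof is Epstein's method [11], as adapted to positive maps by Hiai [14].

**Lemma 2.** *Let $\Phi,\Psi$ be strictly positive and $0<c:=|p|+|q|\le1$. Then $F(X,Y)=\operatorname{tr}\big(\Phi_p(X)\Psi_q(Y)\big)^{1/c}$ is jointly concave.*

*Proof.* By continuity we may assume $pq\neq0$, so that $0<|p|,|q|<1$. For $0<|\theta|\le\pi$, let $\mathcal S(\theta)$ be the set of matrices $R$ for which every $\langle R\rangle_v$ is nonzero with argument strictly between $0$ and $\theta$. All powers are principal. We need three facts.

(a) Strictly positive maps preserve $\mathcal S(\theta)$. Indeed, $\langle\Phi(R)\rangle_v=\operatorname{tr}R\,\Phi^*(vv^*)$ is a positive combination of numbers $\langle R\rangle_u$.

(b) Inversion maps $\mathcal S(\theta)$ into $\mathcal S(-\theta)$, since $(Rv)^*R^{-1}(Rv)=\overline{v^*Rv}$.

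(c) If $R\in\mathcal S(\pi)$ and $0<a<1$, then $R^a\in\mathcal S(a\pi)$. Indeed, (b) and

$$R^a=\frac{\sin a\pi}{\pi}\int_0^\infty\big(\mathbb I-u(u\mathbb I+R)^{-1}\big)u^{a-1}\,du$$

show that the $a$-th power preserves $\mathcal S(\pi)$ and $\mathcal S(-\pi)$. Hence $R^a\in\mathcal S(\pi)$ and $e^{-ia\pi}R^a=(-R)^a\in\mathcal S(-\pi)$.

Fix $X_1,X_2,Y_1,Y_2>0$ and put $P=\Phi_p(X_1+zX_2)$ and $Q=\Psi_q(Y_1+zY_2)$. For $\operatorname{Im}z>0$, facts (a)–(c) give $P^{-1}\in\mathcal S(-|p|\pi)$ and $Q\in\mathcal S(|q|\pi)$. An eigenvalue of $PQ$ with unit eigenvector $v$ equals $\langle Q\rangle_v/\langle P^{-1}\rangle_v$, so its argument lies in $(0,c\pi)$. Replacing $z$ by $\bar z$ conjugates the eigenvalues, and for $z>0$ they are positive.

Thus $h(z)=\operatorname{tr}(PQ)^{1/c}$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, is real on $(0,\infty)$, and preserves the upper half-plane. By Nevanlinna's theorem, such a function has the form

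$$h(z)=\beta+\gamma z+\int_{[0,\infty)}\Big(u-\frac{1+u^2}{u+z}\Big)\,d\mu(u)$$

with $\beta\in\mathbb R$, $\gamma\ge0$ and a finite positive measure $\mu$. In particular, $h$ is concave on $(0,\infty)$. By homogeneity,

$$F\big((1-\tau)X_1+\tau X_2,\ (1-\tau)Y_1+\tau Y_2\big)=(1-\tau)\,h\Big(\frac{\tau}{1-\tau}\Big).$$

The right side is concave in $\tau\in(0,1)$, being the perspective of a concave function. Continuity gives the endpoints. ∎

**Lemma 3.** *For strictly positive $\Phi$, the function $X\mapsto\operatorname{tr}\Phi(X^p)^{1/p}$ is concave if $0<|p|\le1$ and convex if $1\le p\le2$.*

The concave case is due to Epstein and Hiai [11, 14]. The convex case is in [10, 14] for completely positive maps and in [21, Lemma 7] in general. Like those proofs, ours starts from the Carlen–Lieb formula (5). It then only needs to complete a square.

*Proof.* The concave case is Lemma 2 with $q=0$ and $\Psi=\mathrm{id}$. For $p=1$ the function is linear, so let $1<p\le2$. By adding $\varepsilon\operatorname{tr}(\cdot)\mathbb I$ to $\Phi$ and letting $\varepsilon\to0$, we may assume that the adjoint $\Phi^*$ is strictly positive too.

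For $P>0$,

$$
p\operatorname{tr}P^{1/p}=\min_{W>0}\big\{\operatorname{tr}PW^{1-p}+(p-1)\operatorname{tr}W\big\}. \tag{5}
$$

Indeed, in an eigenbasis of $W$ we have $P_{ii}w_i^{1-p}+(p-1)w_i\ge p\,(P_{ii})^{1/p}\ge p\,(P^{1/p})_{ii}$, with equality for $W=P^{1/p}$.

Partial minimization preserves convexity. It therefore suffices to show that $\operatorname{tr}\Phi(X^p)W^{1-p}=\operatorname{tr}X^pS$ is jointly convex in $(X,W)$, where $S=\Phi^*(W^{1-p})$. Expanding $\|X^{p/2}S^{1/2}-X^{1-p/2}ZS^{-1/2}\|_2^2$, which vanishes at $Z=X^{p-1}S$, gives

$$\operatorname{tr}X^pS=\max_{Z\text{ invertible}}\big\{2\operatorname{Re}\operatorname{tr}XZ-\operatorname{tr}\big(Z^*X^{2-p}Z\,S^{-1}\big)\big\}.$$

The last trace is jointly concave in $(X,W)$ by Lemma 2, because $|2-p|+|1-p|=1$. So $\operatorname{tr}X^pS$ is a maximum of convex functions. ∎

## III. Lifting by separation

**Theorem 4 (Lifting principle).** *Let $0<a\le1$ and $P_0,\dots,P_n\in\mathbb P_d$, and put*

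$$g_t(\rho)=\operatorname{tr}\big(P_t^{1/2}\rho^aP_t^{1/2}\big)^{1/a}\qquad(\rho\ge0).$$

*If $\sum_t\alpha_tg_t\le g_0$ on $\mathbb P_d$, then there are Hermitian $L_1,\dots,L_n$ with*

$$
\sum_t\alpha_tL_t=P_0^{1/a},\qquad\langle P_t\rangle_v^{1/a}\le\langle L_t\rangle_v\quad\text{for all unit vectors }v. \tag{6}
$$

*For $1\le a\le2$, the same holds with the inequalities in the hypothesis and in (6) reversed.*

*Proof.* Let $a\le1$. Each $g_t$ is continuous, and it is concave by Lemma 3.

Work in an eigenbasis of $P_0$. The function $g_0$ is invariant under conjugation by diagonal sign matrices, and the average of these conjugates of $\rho$ is its diagonal part. Concavity therefore gives

$$
\sum_t\alpha_tg_t(\rho)\le g_0(\rho)\le g_0(\operatorname{diag}\rho)=\operatorname{tr}\rho P_0^{1/a}\qquad(\rho>0). \tag{7}
$$

(This bound on $g_0$ is a case of the Araki–Lieb–Thirring inequality [2].)

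We now use the standard sandwich argument of convex analysis. In $\operatorname{Herm}(d)^n\times\mathbb R$, consider the open convex set and the linear subspace

$$
\begin{aligned}
\mathcal C&=\Big\{(\rho_1,\dots,\rho_n,y):\ \rho_t>0,\ \ y<\sum_t\alpha_tg_t(\rho_t)\Big\},\\
\mathcal V&=\big\{(\rho,\dots,\rho,\operatorname{tr}\rho P_0^{1/a}):\ \rho=\rho^*\big\}.
\end{aligned}
$$

They are disjoint by (7). By the Hahn–Banach theorem, some hyperplane contains $\mathcal V$ and misses $\mathcal C$. It cannot contain the $y$-axis, since it would then contain $(\mathbb I,\dots,\mathbb I,y)$ for every $y$. So it is a graph $y=\sum_t\alpha_t\operatorname{tr}\rho_tL_t$ with $L_t$ Hermitian.

Since the hyperplane contains $\mathcal V$, we have $\sum_t\alpha_tL_t=P_0^{1/a}$. Since it misses $\mathcal C$,

$$\sum_t\alpha_tg_t(\rho_t)\le\sum_t\alpha_t\operatorname{tr}\rho_tL_t\qquad(\rho_1,\dots,\rho_n>0).$$

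Let one $\rho_t$ tend to $vv^*$ and the others to $0$. As $g_t(vv^*)=\langle P_t\rangle_v^{1/a}$, this gives (6).

For $1\le a\le2$, the $g_t$ are convex by Lemma 3. The same proof applies with (7) and the condition on $y$ in $\mathcal C$ reversed. ∎

**Corollary 5.** *Let $\Phi$ be strictly positive, $X_1,\dots,X_n>0$, $a=|p|$, and $P_t=\Phi_p(X_t)$ for $0\le t\le n$. If $0<|p|\le1$, there are Hermitian $L_t$ satisfying (6). If $1\le p\le2$, there are Hermitian $L_t$ satisfying (6) with the inequality reversed.*

*Proof.* For $\rho>0$ and either sign of $p$,

$$g_t(\rho)=\operatorname{tr}\big(\rho^{p/2}\Phi(X_t^p)\rho^{p/2}\big)^{1/p}.$$

So the hypothesis of Theorem 4 is Lemma 3 for the map $\rho^{p/2}\Phi(\cdot)\rho^{p/2}$. ∎

## IV. Additive Horn families

### A. Convex function family

Let $X_1,\dots,X_n$ be Hermitian, and let $f$ be a real convex function on an interval containing their spectra. If $f$ is also monotone, it is known [4, 5] that

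$$
f(X_0)\preceq\sum_t\alpha_tf(X_t). \tag{8}
$$

To see this, take the span of eigenvectors for the $j$ largest eigenvalues of $X_0$, or for the $j$ smallest if $f$ is nonincreasing. On this span, the scalar Jensen inequality gives

$$\lambda_j^\downarrow(f(X_0))\le f(\langle X_0\rangle_v)\le\sum_t\alpha_t\langle f(X_t)\rangle_v,$$

and (2) yields (8).

The power family needs only (8). The general convex case, which contains [21, Theorem 17], also follows from it. We split $f$ as in [21], and replace the Horn inequalities in dimension $2d$ used there by a contraction argument of the kind found in [4, 8].

**Theorem 6.** *For every convex $f$ as above, there are unitaries $U_t$ with*

$$f(X_0)\le\sum_t\alpha_tU_tf(X_t)U_t^*.$$

*Hence (4) holds with $C=f(X_0)$ and $A_t=f(X_t)$ for every Horn tuple.*

*Proof.* Replace $f$ by its piecewise linear interpolant at the eigenvalues of $X_0,\dots,X_n$, and subtract a constant, so that $\min f=f(x_0)=0$. Then $f_+=f\,1_{x>x_0}$ and $f_-=f\,1_{x\le x_0}$ are convex and monotone. By (8), there are unitaries $W_\pm$ with

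$$f_\pm(X_0)\le\sum_t\alpha_tW_\pm f_\pm(X_t)W_\pm^*.$$

Let $E_t^+$ and $E_t^-$ be the spectral projections of $X_t$ for $x>x_0$ and $x\le x_0$. Compress the two inequalities by $E_0^+$ and $E_0^-$ respectively, and add. Since $E_t^+f(X_t)E_t^-=0$, the result is

$$f(X_0)\le\sum_t\alpha_tC_tf(X_t)C_t^*,\qquad C_t=E_0^+W_+E_t^++E_0^-W_-E_t^-.$$

Now $C_t^*C_t\le E_t^++E_t^-=\mathbb I$. The matrix $C_tf(X_t)C_t^*$ has the eigenvalues of $f(X_t)^{1/2}C_t^*C_tf(X_t)^{1/2}\le f(X_t)$. Thus $C_tf(X_t)C_t^*\preceq f(X_t)$. ∎

### B. Two-variable positive power family

The parameter regions are those of [21]:

- **Region one:** $0\le p,q\le1$ and $0<s\le\frac1{p+q}$, or $-1\le p,q\le0$ and $\frac1{p+q}\le s<0$.
- **Region two:** $0\le p,q\le1$ and $s<0$, or $-1\le p,q\le0$ and $s>0$.
- **Region three:** one of $p,q$ lies in $[-1,0]$ and the other in $[1,2]$, with $p+q>0$ and $s\ge\frac1{p+q}$.

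**Theorem 7** ([21, Theorem 18])**.** *Let $\Phi:\mathbb M_{d_1}\to\mathbb M_d$ and $\Psi:\mathbb M_{d_2}\to\mathbb M_d$ be strictly positive linear maps. Let $X_1,\dots,X_n\in\mathbb P_{d_1}$ and $Y_1,\dots,Y_n\in\mathbb P_{d_2}$, and put $T_t=T(X_t,Y_t)$ for $0\le t\le n$, with $T$ as in (1).*

1. *In Region one, there are unitaries $U_t$ with $T_0\ge\sum_t\alpha_tU_tT_tU_t^*$, and (3) holds with $C=T_0$, $A_t=T_t$ for every Horn tuple.*
2. *In Regions two and three, there are unitaries $U_t$ with $T_0\le\sum_t\alpha_tU_tT_tU_t^*$, and (4) holds with $C=T_0$, $A_t=T_t$ for every Horn tuple.*

*Proof.* By Section II-A, it is enough to find the unitaries. If $p=q=0$, then $T$ is constant, so assume $p+q\ne0$. Let $D_t$ be the value of $T_t$ at $s=1/(p+q)$. We first find unitaries with

$$
\begin{aligned}
D_0&\ge\sum_t\alpha_tU_tD_tU_t^*&&\text{in Regions one and two},\\
D_0&\le\sum_t\alpha_tU_tD_tU_t^*&&\text{in Region three}.
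\end{aligned}\tag{9}
$$

By continuity in $(p,q)$ and compactness of the unitary group, we may assume $pq\ne0$ while proving (9). Put $a=|p|$ and $b=|q|$.

*Normalization.* Let $Z=\Phi(X_0^p)^{-1/2}D_0^{p/2}$, a choice modelled on the optimizer in Zhang's variational formula [20]. Replace $\Phi$ by $Z^*\Phi(\cdot)Z$ and $\Psi$ by $Z^{-1}\Psi(\cdot)(Z^{-1})^*$, keeping the matrices $D_t$ fixed. Each product $\Phi(X_t^p)\Psi(Y_t^q)$ changes by a similarity, so it still has the eigenvalues of $D_t^{p+q}$. Moreover, we now have

$$\Phi(X_0^p)=D_0^p,\qquad\Psi(Y_0^q)=D_0^q.$$

Apply Corollary 5 to $P_t=\Phi_p(X_t)$ and to $Q_t=\Psi_q(Y_t)$. It gives Hermitian matrices $L_t$ and $M_t$ with $\sum_t\alpha_tL_t=\sum_t\alpha_tM_t=D_0$. Put

$$H_t=\frac{pL_t+qM_t}{p+q},\qquad\text{so that}\qquad\sum_t\alpha_tH_t=D_0.$$

To prove (9), it suffices to show that $D_t\preceq H_t$ in Regions one and two, and $H_t\preceq D_t$ in Region three. Fix $t\ge1$ and a unit vector $v$, and write $x=\langle P_t\rangle_v^{1/a}$ and $y=\langle Q_t\rangle_v^{1/b}$.

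*Equal signs.* Here $P_tQ_t$ has the eigenvalues of $D_t^{a+b}$, and $x\le\langle L_t\rangle_v$, $y\le\langle M_t\rangle_v$. By $\langle P_t\rangle_v\langle P_t^{-1}\rangle_v\ge1$ and the arithmetic–geometric mean inequality,

$$\left(\frac{\langle Q_t\rangle_v}{\langle P_t^{-1}\rangle_v}\right)^{\frac1{a+b}}\le(x^ay^b)^{\frac1{a+b}}\le\frac{ax+by}{a+b}\le\langle H_t\rangle_v.$$

By (2), $D_t\preceq H_t$.

*Opposite signs.* Exchanging the two factors does not change eigenvalues, so assume $p<0<q$. Then $P_t^{-1}Q_t$ has the eigenvalues of $D_t^{b-a}$, and $x\le\langle L_t\rangle_v$, $y\ge\langle M_t\rangle_v$. Put

$$\xi=\left(\frac{\langle Q_t\rangle_v}{\langle P_t\rangle_v}\right)^{\frac1{b-a}}.$$

Then $y=x^{a/b}\xi^{1-a/b}\le\frac abx+(1-\frac ab)\xi$, and so

$$\xi\ge\frac{by-ax}{b-a}\ge\langle H_t\rangle_v.$$

By (2), $H_t\preceq D_t$. This proves (9).

*General $s$.* We have $T_t=D_t^\kappa$ with $\kappa=s(p+q)$. In the three regions, respectively, $0<\kappa\le1$, $\kappa<0$ and $\kappa\ge1$. Let $f(u)=-u^\kappa$ in Region one and $f(u)=u^\kappa$ otherwise. Then $f$ is convex on $(0,\infty)$. It decreases in Regions one and two and increases in Region three. In every case, (9) followed by (8) gives

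$$f(D_0)\preceq f\Big(\sum_t\alpha_tU_tD_tU_t^*\Big)\preceq\sum_t\alpha_tU_tf(D_t)U_t^*.$$

Absorbing one more unitary into the $U_t$ proves both statements. ∎

## V. Geometric means and multiplicative Horn families

Let $X_1,\dots,X_n\in\mathbb P_d$ and let $w$ be a probability vector. The Karcher mean $G=G(w)$ minimizes $\sum_tw_t\|\log(G^{1/2}X_t^{-1}G^{1/2})\|_2^2$ over $\mathbb P_d$. We use only its critical-point equation (see [16] and [6, Chapter 6]):

$$
\sum_tw_tH_t=0,\qquad H_t=\log\big(G^{1/2}X_t^{-1}G^{1/2}\big). \tag{10}
$$

For a probability measure $\nu$ on the simplex of weights, the geodesic mean [7] is $\sigma_\nu=\int G(w)\,d\nu(w)$.

The proof below keeps Zhou's determinant function $\Theta$ and the outline of [21]. Equation (10) replaces Ando's inequality and Jensen's inequality in Hadamard spaces.

**Theorem 8** ([21, Theorem 23])**.** *For every Horn tuple $(I_1,\dots,I_n;K)$ of $r$-subsets,*

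$$\Big(\prod_{k\in K}\lambda_k^\uparrow(\sigma_\nu)\Big)^{1/r}\ge\int\prod_t\Big(\prod_{i\in I_t}\lambda_i^\uparrow(X_t)\Big)^{w_t/r}d\nu(w).$$

*Proof.* Apply Lemma 1 to $C=-\sigma_\nu^{-1}$ and $A_t=-X_t^{-1}$, and put $\Theta(X)=\det(V^*X^{-1}V)^{-1/r}$. Then

$$\Theta(\sigma_\nu)^r\le\prod_{k\in K}\lambda_k^\uparrow(\sigma_\nu),\qquad\Theta(X_t)^r\ge\prod_{i\in I_t}\lambda_i^\uparrow(X_t).$$

The Schur complement $(V^*X^{-1}V)^{-1}=\min\{W^*XW:V^*W=\mathbb I\}$ is operator concave in $X$, and $\det^{1/r}$ is increasing and concave on $\mathbb P_r$. Hence $\Theta(\sigma_\nu)\ge\int\Theta(G(w))\,d\nu(w)$. It remains to show that $\Theta(G)\ge\prod_t\Theta(X_t)^{w_t}$.

The matrix $J=G^{-1/2}V(V^*G^{-1}V)^{-1/2}$ is an isometry, and

$$r\log\frac{\Theta(G)}{\Theta(X_t)}=\log\det(J^*e^{H_t}J)\ge\operatorname{tr}J^*H_tJ.$$

The inequality is the scalar Jensen inequality, applied in an eigenbasis of $J^*e^{H_t}J$. Multiply by $w_t$, sum over $t$, and use (10). ∎

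**Remark 9.** For $\nu=\delta_w$, Theorem 8 is the system (3) for $\log G$ and the $\log X_t$, with equality of traces by (10). Fulton's theorem [12] states that (3), for all Horn tuples, implies the corresponding unitary-orbit inequality. It therefore gives $\log G=\sum_tw_tU_t(\log X_t)U_t^*$, which is [21, Corollary 24]. For this corollary we do not avoid Fulton's theorem.

## VI. Conclusion

The positive-power theorem follows from the one-variable trace inequality of Lemma 3, applied once in the matrix $X$ and once in an auxiliary matrix $\rho$. Separation converts these two applications into bounds on quadratic forms, and the rest of the proof is scalar inequalities and the min–max principle. The unitaries in Theorems 6 and 7 are thus found without Schubert varieties or the solution of Horn's problem. The trace theorems of Carlen–Frank–Lieb and Zhang in these regions follow by taking traces in Theorem 7.

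## References

[1] T. Ando, "Matrix Young inequalities," *Oper. Theory Adv. Appl.* 75 (1995), 33–38. (The eigenvalue comparisons between $D_t$ and $H_t$ in Theorem 7 are of this type. The result is not used.)

[2] H. Araki, "On an inequality of Lieb and Thirring," *Lett. Math. Phys.* 19 (1990), 167–170.

[3] K. M. R. Audenaert and N. Datta, "$\alpha$-$z$-Rényi relative entropies," *J. Math. Phys.* 56 (2015), 022202.

[4] J. S. Aujla and J.-C. Bourin, "Eigenvalue inequalities for convex and log-convex functions," *Linear Algebra Appl.* 424 (2007), 25–35.

[5] J. S. Aujla and F. C. Silva, "Weak majorization inequalities and convex functions," *Linear Algebra Appl.* 369 (2003), 217–233.

[6] R. Bhatia, *Positive Definite Matrices*, Princeton University Press, 2007.

[7] J.-C. Bourin and F. Hiai, "Jensen and Minkowski inequalities for operator means and anti-norms," *Linear Algebra Appl.* 456 (2014), 22–53.

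[8] J.-C. Bourin and E.-Y. Lee, "Unitary orbits of Hermitian operators with convex or concave functions," *Bull. Lond. Math. Soc.* 44 (2012), 1085–1102.

[9] E. A. Carlen, R. L. Frank and E. H. Lieb, "Some operator and trace function convexity theorems," *Linear Algebra Appl.* 490 (2016), 174–185.

[10] E. A. Carlen and E. H. Lieb, "A Minkowski type trace inequality and strong subadditivity of quantum entropy II: convexity and concavity," *Lett. Math. Phys.* 83 (2008), 107–126.

[11] H. Epstein, "Remarks on two theorems of E. Lieb," *Comm. Math. Phys.* 31 (1973), 317–325.

[12] W. Fulton, "Eigenvalues of majorized Hermitian matrices and Littlewood–Richardson coefficients," *Linear Algebra Appl.* 319 (2000), 23–36.

[13] J. Hersch and B. Zwahlen, "Évaluations par défaut pour une somme quelconque de valeurs propres $\gamma_k$ d'un opérateur $C=A+B$ à l'aide de valeurs propres $\alpha_i$ de $A$ et $\beta_j$ de $B$," *C. R. Acad. Sci. Paris* 254 (1962), 1559–1561.

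[14] F. Hiai, "Concavity of certain matrix trace and norm functions," *Linear Algebra Appl.* 439 (2013), 1568–1589.

[15] F. Hiai, "Concavity of certain matrix trace and norm functions. II," *Linear Algebra Appl.* 496 (2016), 193–220.

[16] H. Karcher, "Riemannian center of mass and mollifier smoothing," *Comm. Pure Appl. Math.* 30 (1977), 509–541.

[17] A. A. Klyachko, "Stable bundles, representation theory and Hermitian operators," *Selecta Math.* 4 (1998), 419–445.

[18] E. H. Lieb, "Convex trace functions and the Wigner–Yanase–Dyson conjecture," *Adv. Math.* 11 (1973), 267–288.

[19] R. C. Thompson, "Convex and concave functions of singular values of matrix sums," *Pacific J. Math.* 66 (1976), 285–290.

[20] H. Zhang, "From Wigner–Yanase–Dyson conjecture to Carlen–Frank–Lieb conjecture," *Adv. Math.* 365 (2020), 107053.

[21] J. Zhou, "From majorization to Horn and unitary-orbit inequalities," arXiv:2609.05854 (2026).
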